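\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}\newcommand{\Q}{\mathcal Q}
\newcommand{\eig}{\sigma_{\mathrm{pt}}(C_\varphi|_{H^p})}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the point spectrum of composition operators on Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

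\begin{document}

\begin{abstract}
Let $\varphi$ be an arbitrary analytic self-map of $\D$ without fixed points, with Koenigs function $h$. We describe the eigenvalues of $C_\varphi$ on $H^p$, $0<p<\infty$, and their multiplicities. If $\varphi$ is hyperbolic, or parabolic of positive hyperbolic step, the eigenvalues are exactly the numbers $e^\mu$ with $e^{\mu h}\in H^p$. In the latter case the point spectrum is therefore the unit circle or an annulus, as Cowen conjectured in 1983. If $\varphi$ has zero step, then either every eigenspace with $|\lambda|<1$ is spanned by finitely many exponentials $e^{\mu h}$, or the eigenvalues of infinite multiplicity fill an annulus, whose inner radius we compute. The alternative does not depend on $p$. All eigenvalues come from exponentials when the steps of an orbit are $o(1/\log n)$, and this can fail when they are $O(1/\log n)$.
\end{abstract}

\maketitle
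\tableofcontents

\section{Introduction}

For $0<p<\infty$, the Hardy space $H^p$ consists of the analytic functions $f$ on the unit disc $\D$ with
\[
\|f\|_p^p:=\sup_{0<r<1}\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta<\infty .
\]
Each analytic self-map $\varphi$ of $\D$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on $H^p$. To find its point spectrum $\eig$ is to decide for which $\lambda$ Schr\"oder's equation
\begin{equation}\label{schroeder}
f\circ\varphi=\lambda f
\end{equation}
has a non-zero solution in $H^p$. When $\varphi$ fixes a point of $\D$, the answer comes from the work of Koenigs, Bourdon and Shapiro \cite{BS}, and Poggi-Corradini \cite{PC}. This paper deals with all the remaining symbols.

\medskip

A symbol without fixed points has a Koenigs function $h$, which satisfies $h\circ\varphi=h+1$. We call the elements of
\[
\Lambda_p:=\{\mu\in\C: e^{\mu h}\in H^p\}
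\]
its \emph{frequencies}, as in \cite{BGY,GG}. Each frequency $\mu$ produces the eigenvalue $e^\mu$. If $\varphi$ is the time-one map of a continuous semigroup and $p\ge1$, eigenfunctions can be averaged along the flow, and one gets
\begin{equation}\label{formula}
\eig=\{e^\mu:\mu\in\Lambda_p\}.
\end{equation}
The set $\Lambda_p$ was computed by Betsakos \cite{Be} for hyperbolic semigroups. For parabolic ones it was studied by G\'omez-Cabello and Gonz\'alez-Do\~na \cite{GG}, who point out that the general problem is open, and by Kourou, Theodosiadis and Zarvalis \cite{KTZ}.

\medskip

Much less is known in the absence of a flow. Cowen \cite[Theorems 4.5 and 4.10]{C2} showed that the point spectrum on $H^2$ contains an annulus when $\varphi$ is hyperbolic, and contains $\T=\partial\D$ when $\varphi$ is parabolic of positive hyperbolic step. In the second case he conjectured \cite[Section 7, Conjecture 2]{C2} that the spectrum and the essential spectrum are $\overline\D$, and that the point spectrum is $\T$ or an annulus. The first half of this conjecture has just been proved, for non-automorphisms, by Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite{GLM} and by Chen and Gao \cite{CG}, whose papers treat the spectra of general composition operators. The half on eigenvalues is noted in \cite{GLM} as not settled by that result. For symbols of zero step, the closest result to ours is \cite[Theorem E]{GLM}: outside the essential spectrum, the eigenspaces are spanned by exponentials $e^{\mu h}$.

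\medskip

Our aim is to describe $\eig$ without assuming univalence, boundary regularity or the existence of a flow. We prove that \eqref{formula} holds for every hyperbolic symbol and every parabolic symbol of positive step, which gives the rest of Cowen's conjecture. For zero step, \eqref{formula} turns out to be false. The eigenvalues that it misses are accounted for by a single annulus, possibly empty or degenerate. A potential-theoretic criterion, independent of $p$, decides whether the annulus is present and whether it contains its boundary circles. Its inner radius is given by an explicit integral test.

\medskip

Two ideas replace the flow. The first is that a domain disjoint from its integer translates must be narrow wherever it runs almost horizontally. This leads to a Gaussian bound for harmonic measure, which beats every exponential weight. The second is a way of passing from subharmonic to analytic solutions with no loss in the exponent $p$: we use H\"ormander's theorem to construct the \emph{derivative} of an eigenfunction, and we estimate its primitive on the sublevel sets of the weight.

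\medskip

The paper has three further sections. Section \ref{toolbox} contains the tools just mentioned. In Section \ref{main} we treat positive step (Theorem \ref{positive}) and then zero step (Theorems \ref{zero} and \ref{radius}). We also find the exact rate of decay of the steps that guarantees \eqref{formula} (Theorems \ref{steps} and \ref{example}). Section \ref{consequences} derives the shape of the point spectrum in each case, including Cowen's conjecture (Corollary \ref{cowen}).

\subsection{Preliminaries}
Throughout, $\varphi$ has no fixed point in $\D$, $\varphi_n$ is its $n$-th iterate and $\tau\in\T$ is its Denjoy--Wolff point. The map is \emph{hyperbolic} if $\varphi'(\tau)<1$ and \emph{parabolic} if $\varphi'(\tau)=1$. Let $\varepsilon_n$ be the pseudo-hyperbolic distance between $\varphi_n(0)$ and $\varphi_{n+1}(0)$. This sequence is non-increasing, and $\varphi$ has \emph{zero} or \emph{positive step} according as its limit is zero or not. Hyperbolic maps have positive step. We use the linear fractional model in the following form; see \cite[Theorem 3.2]{C1} and \cite[Proposition 4.9]{C2}.

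\begin{theorem}\label{model}
There are an open interval $I$, an analytic map $h$ from $\D$ into $B:=\{w:\Im w\in I\}$ with $h\circ\varphi=h+1$, and a domain $V\subset\D$, such that $\varphi(V)\subset V$, every orbit enters $V$, $h$ is injective on $V$, and $\bigcup_{n\ge0}(h(V)-n)=B$. The interval $I$ is bounded if $\varphi$ is hyperbolic, a half-line if $\varphi$ is parabolic of positive step, and $\R$ if $\varphi$ has zero step.
\end{theorem}

Replacing $\varphi(z)$ by $\overline{\varphi(\bar z)}$ reflects $B$ and conjugates the eigenvalues, so we assume that $\inf I=0$ if $I\ne\R$. We always write
\[
w=x+iy,\qquad \zeta=e^{2\pi iw},\qquad w_0=h(0),\qquad S=\{w\in B:0\le x<1\}.
\]
\emph{Periodic} means $1$-periodic, $dA$ is area measure, and $C$ is a constant that may change from line to line. Subharmonic functions are not identically $-\infty$.

Since $\varphi$ is not constant, $0$ is not an eigenvalue. If $f$ solves \eqref{schroeder}, then $F(w)=\lambda^{-n}f((h|_V)^{-1}(w+n))$ does not depend on $n$ for large $n$, and $f=F\circ h$. We may thus identify $\ker(C_\varphi-\lambda)$ with
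\[
\E_p(\lambda):=\{F\text{ analytic on }B:\ F(w+1)=\lambda F(w),\ F\circ h\in H^p\}.
\]
Its elements have the form $e^{\mu w}g(\zeta)$, where $e^\mu=\lambda$ and $g$ is analytic.

\medskip

For a non-constant analytic $f$ on $\D$, let $N_f(\xi)=\sum_{f(z)=\xi}\log(1/|z|)$ be its Nevanlinna counting function. It is the increasing limit as $r\to1$ of $N_{f,r}(\xi)=\sum_{f(z)=\xi}\log^+(r/|z|)$. The function $N_{f,r}$ has compact support in $f(\D)$ and is continuous off $f(0)$. By Jensen's formula, $N_{f,r}(\xi)+\log|\xi-f(0)|$ is subharmonic in $\C$. In particular $N_f$ has the sub-mean value property on discs not containing $f(0)$; see \cite{Sh}. The Hardy--Stein identity and a change of variables give Stanton's formula
\begin{equation}\label{stanton}
\|F\circ f\|_p^p=|F(f(0))|^p+\frac{p^2}{2\pi}\int|F|^{p-2}|F'|^2N_f\,dA .
\end{equation}
Our results are expressed through the set
\begin{equation}\label{defA}
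\A:=\Big\{a\in\R:\ \int_Be^{-ax-s|y|}N_h(w)\,dA(w)<\infty\ \text{ for some }s\ge0\Big\},
\end{equation}
which is an interval by H\"older's inequality. We put $a_*:=\sup\A$.

\medskip

We denote harmonic measure by $\omega(w,E,\Sigma)$. Besides Beurling's projection theorem, we need the two results below, taken from \cite[Section IV.5]{GM} and \cite[Theorems 4.4.4 and 4.4.5]{Ho}.

\begin{theorem}[Beurling]\label{beurling}
Let $\Sigma$ be a Jordan domain, $E$ a finite union of boundary arcs, and $\sigma$ an arc in $\Sigma$ from $w$ to $\partial\Sigma$. If $\ell$ is the extremal length of the curves joining $\sigma$ to $E$ in $\Sigma$, then $\omega(w,E,\Sigma)\le\frac8\pi e^{-\pi\ell}$.
\end{theorem}

\begin{theorem}[H\"ormander, Bombieri]\label{hormander}
If $u$ is subharmonic in a domain $X\subset\C$, there is an analytic function $g\not\equiv0$ on $X$ with $\int_X|g|^2e^{-2u}(1+|\zeta|^2)^{-3}\,dA(\zeta)<\infty$.
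\end{theorem}

Finally, for a periodic subharmonic function $q$ we consider the convex functions
\[
M_q(y)=\max_xq(x+iy),\qquad L_q(y)=\int_0^1q(x+iy)\,dx.
\]
If $q$ is defined on $\C$, its \emph{mass} is the mass of $\frac1{2\pi}\Delta q$ on $\{0\le x<1\}$. It is finite if and only if $L_q(y)=O(1+|y|)$. We call $q$ \emph{superlinear} if $M_q(y)$ is not $O(1+|y|)$.

\section{Toolbox: harmonic measure, counting functions, and subharmonic weights}\label{toolbox}

\subsection{Harmonic measure in a fundamental domain}
Let $Y\ge0$. Let $\Gamma$ be a locally finite polygonal path which starts on the line $y=Y$, then stays above it, has $y\to+\infty$, and projects injectively to $\C/\Z$. The paths $\Gamma$ and $\Gamma+1$, together with a unit segment of the line, bound a Jordan domain $\Sigma\subset\{y>Y\}$ on the sphere. The integer translates of $\Sigma$ are disjoint, and their closures cover $\{y\ge Y\}$.

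\begin{lemma}\label{gauss}
Let $a\in\R$ and $b=2(|a|+1)^2$. There is a constant $C$, depending only on $a$, such that
\[
\int_{\partial\Sigma}e^{a\Re\xi-(b+1)\Im\xi}\,\omega(w,d\xi,\Sigma)\le Ce^{ax+by}\qquad(w\in\Sigma).
\]
\end{lemma}

\begin{proof}
For $j,k\in\Z$ consider the square $Q_{jk}=w+[j,j+1]+i[k,k+1]$. We claim that
\begin{equation}\label{box}
\omega(w,Q_{jk}\cap\partial\Sigma,\Sigma)\le4\exp\Big(-\frac{j^2}{8(|k|+1)}\Big).
\end{equation}
This is trivial for $|j|\le3$, so let $|j|\ge4$. Let $\sigma$ be a horizontal segment in $\Sigma$ from $w$ to $\partial\Sigma$. Its length is at most $1$. Put
\[
P_0=\{\xi:|\Im\xi-y|\le|k|+2\},\qquad P=\{\xi:|\Im\xi-y|<|k|+3\}.
\]
Let $\gamma$ join $\sigma$ to $Q_{jk}\cap\partial\Sigma$ in $\Sigma$. Its endpoints are interior to $P_0$ and at least $|j|-2$ apart.

Consider an excursion of $\gamma$ outside $P_0$. It begins and ends on the same boundary line of $P_0$, at two points less than $1$ apart. Indeed, otherwise these points and their translates by $1$ would interlace or overlap, and the excursion would meet its own translate, whereas $\Sigma\cap(\Sigma+1)=\varnothing$. If the excursion leaves $P$, it has length at least $2$ inside $P$. Replacing each excursion that leaves $P$ by its chord, we get a curve in $P$ with the same endpoints as $\gamma$ and no longer than the part of $\gamma$ in $P$. Hence this part has length at least $|j|-2$.

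The area of $\Sigma\cap P$ is at most $2|k|+6$. Testing with the metric $\mathbf 1_P|d\xi|$, we see that the extremal length in Theorem \ref{beurling} is at least
\[
\frac{(|j|-2)^2}{2|k|+6}\ge\frac{j^2}{24(|k|+1)} .
\]
This proves \eqref{box}.

Now $(|a|+1)|j|-j^2/(8(|k|+1))\le b(|k|+1)$. Only squares with $y+k\ge-1$ meet $\partial\Sigma$, and for them $|k|\le y+(y+k)+2$. So the integral is at most
\[
Ce^{ax}\sum_{y+k\ge-1}e^{b|k|-(b+1)(y+k)}\sum_je^{-|j|}\le Ce^{ax+by}.\qedhere
\]
\end{proof}

\subsection{The periodized counting function}
For $a\in\R$ set
\[
W_a(w)=\sum_{n\in\Z}e^{-an}N_h(w+n),
\]
and define $W_{a,r}$ in the same way from $N_{h,r}$. Then $W_{a,r}$ increases to $W_a$, is continuous and subharmonic off $w_0+\Z$, and vanishes when $y$ is outside a compact subset of $I$. The functions $e^{-ax}W_{a,r}$ and $e^{-ax}W_a$ are periodic, and the integral in \eqref{defA} equals $\int_Se^{-ax-s|y|}W_a\,dA$.

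\begin{proposition}\label{necessary}
Let $a=-p\log|\lambda|\ne0$. If $F\in\E_p(\lambda)$, $F\not\equiv0$ and $F(w_0)=0$, then
\begin{equation}\label{WF}
W_a\le C|F|^{-p}\quad\text{on }B,
\end{equation}
and $a\in\A$.
\end{proposition}

\begin{proof}
Let $f=F\circ h$, so that $f(0)=0$ and $N_h\le N_f\circ F$. If $\xi=F(w)\ne0$, the discs with centres $\lambda^n\xi$ and radii $|\lambda^n\xi|/2$ have bounded overlap, because $|\lambda|\ne1$. The sub-mean value property and \eqref{stanton} give
\[
|F(w)|^pW_a(w)\le\sum_{n}|\lambda^n\xi|^pN_f(\lambda^n\xi)\le C\int_\C|\eta|^{p-2}N_f(\eta)\,dA(\eta)\le C\|f\|_p^p,
\]
which is \eqref{WF}.

Near a zero $w_1$ of $F$, the function $W_{a,r}+c\log|w-w_1|$ is subharmonic for some $c\ge0$ independent of $r$. By \eqref{WF} it is bounded on a small circle about $w_1$, uniformly in $r$. Thus $W_a$ is locally integrable in $B$. It remains to prove that $W_a\le Ce^{ax+s|y|}$, for some $s$, when $y$ is near either end of $I$. By symmetry there are two cases.

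\smallskip
\emph{A finite end, say $y=0$.} Choose $0<\delta<\Im w_0$ such that $|a|\delta<\pi/2$ and $F$ has no zeros on $y=\delta$. The function $u=e^{ax}\cos ay$ is positive and harmonic for $0\le y\le\delta$. The quotient $W_{a,r}/u$ is continuous and periodic there, so it attains a maximum $m$. The maximum principle, applied to $W_{a,r}-mu$, shows that $m$ is attained on the boundary. The quotient vanishes on $y=0$, and on $y=\delta$ it is bounded independently of $r$ by \eqref{WF}. Hence $W_a\le Ce^{ax}$ for $0<y\le\delta$.

\smallskip
\emph{An infinite end, say $y=+\infty$.} Write $F=e^{\mu w}g(\zeta)$ and $q=p\log|F|+ax$. Then $q$ is periodic and subharmonic, and \eqref{WF} reads $W_a\le Ce^{ax-q}$. If $g$ is meromorphic at $0$, then $q\ge-sy$ for some $s$ and all large $y$, and we are done.

Otherwise $M_q(y)/y\to\infty$. Fix $Y>|\Im w_0|$ such that $F$ has no zeros on $y=Y$. With $b$ as in Lemma \ref{gauss}, consider $u=q-(b+1)y$ on the half-cylinder $\{y>Y\}/\Z$, which is a punctured disc. Let $T>\max_{y=Y}u$. For $t\ge T$ the set $\{u>t\}$ is non-empty, and $u$ is unbounded on each of its components, since the puncture is negligible in the maximum principle for functions bounded above. So there are nested components of the sets $\{u>T+n\}$, $n\ge0$. Joining points of consecutive components, we obtain a polygonal path in $\{u>T\}$ along which $u$, and hence $y$, tends to $+\infty$. Connect it to the line $y=Y$, avoiding the zeros of $F$, and erase its loops.

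A lift $\Gamma$ of the resulting path defines a domain $\Sigma$ as in Lemma \ref{gauss}, and $u$ is bounded below on $\partial\Sigma$. Thus $W_{a,r}\le Ce^{ax-(b+1)y}$ on $\partial\Sigma$. As $W_{a,r}$ is subharmonic in $\Sigma$, and continuous with bounded support on $\overline\Sigma$, the lemma gives $W_{a,r}\le Ce^{ax+by}$ on $\overline\Sigma$, with $C$ independent of $r$. By periodicity the same holds for all $y\ge Y$. Let $r\to1$.
\end{proof}

\subsection{From subharmonic to analytic functions}
The first lemma trades Riesz mass for decay. This device is familiar from the study of the dimension of Fock spaces; compare \cite{BLY}.

\begin{lemma}\label{many}
Let $X$ be $\C$ or $\C\setminus\{0\}$, and let $u$ be subharmonic in $X$, with Riesz mass greater than $m>0$. There are an analytic $g\not\equiv0$ on $X$ and a compact set $K\subset X$ such that
\begin{equation}\label{many1}
\int_{X\setminus K}|g|^2e^{-2u}(1+|\zeta|)^{2m-6}\,dA(\zeta)<\infty.
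\end{equation}
Consequently, if $q$ is periodic and subharmonic in $\C$, with mass greater than $m$, there are an analytic $g\not\equiv0$ on $\C\setminus\{0\}$ and $Y>0$ such that
\begin{equation}\label{many2}
\int_{0\le x<1,\ |y|>Y}\big|e^{2\pi itw}g(e^{2\pi iw})\big|^2e^{-2q(w)+s|y|}\,dA(w)<\infty
\end{equation}
whenever $s\ge0$ and $1+s\le t\le m-2-s$.
\end{lemma}

\begin{proof}
Take a compactly supported measure $\nu\le\frac1{2\pi}\Delta u$ of mass $m$, and put $U(\zeta)=\int\log|\zeta-\eta|\,d\nu(\eta)$. Then $u=u_1+U$ with $u_1$ subharmonic, and $U=m\log(1+|\zeta|)+O(1)$ off a compact subset of $X$. Theorem \ref{hormander}, applied to $u_1$, gives \eqref{many1}. For \eqref{many2}, write $q(w)=u(\zeta)$ and use $|\zeta|=e^{-2\pi y}$ and $dA(w)=dA(\zeta)/(2\pi|\zeta|)^2$.
\end{proof}

The next result turns an area estimate for a derivative into membership in $H^p$.

\begin{proposition}\label{transfer}
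Let $f$ be non-constant and analytic in $\D$. Let $v$ be subharmonic in $\C$ and such that $e^{v\circ f}$ has a harmonic majorant. If $F$ is entire and
\begin{equation}\label{dirichlet}
\int_{\{v<k\}}|F'|^2\,dA\le Ce^{2k/p}\qquad(k=0,1,2,\dots),
\end{equation}
then $F\circ f\in H^p$.
\end{proposition}

\begin{proof}
We may assume that $F$ is not constant and, after subtracting a positive integer from $v$, that $v(f(0))<0$. For $k\ge0$ let $O_k$ be the component of $\{v<k\}$ containing $f(0)$. It is simply connected by the maximum principle, and $O_k\ne\C$ by \eqref{dirichlet}. The Dirichlet integral is conformally invariant, and the Dirichlet space embeds in $H^{2p}$. Hence, for each $w\in O_k$, the function $|F-F(w)|^{2p}$ has a harmonic majorant in $O_k$ whose value at $w$ is at most $Ce^{2k}$, with $C$ independent of $w$ and $k$.

Fix $r<1$. Let $Z_t$ be a Brownian motion started at $0$, let $T$ be its hitting time of $\{|z|=r\}$, and put $X_t=f(Z_t)$. Define $T_{-1}=0$ and, for $k\ge0$,
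\[
T_k=\min\big(T,\inf\{t:X_t\notin O_k\}\big),\qquad Y_k=|F(X_{T_k})-F(X_{T_{k-1}})|.
\]
Let $\kappa$ be the least $k\ge0$ with $T_k=T$. It is bounded, since $f(r\overline\D)\subset O_k$ for large $k$. Put $P_k=\mathbb P(\kappa\ge k)=\mathbb P(T_{k-1}<T)$. We have $Y_k=0$ unless $T_{k-1}<T$ and $X_{T_{k-1}}\in O_k$. So the strong Markov property and the majorants above give
\begin{equation}\label{moment}
\mathbb E\,Y_k^{2p}\le Ce^{2k}P_k .
\end{equation}
The subharmonic function $e^{(v\circ f)/2}$ has bounded $L^2$ means, so it is at most the Poisson integral $\Pi$ of a function in $L^2(\T)$. If $\kappa\ge k\ge1$, then $X_{T_{k-1}}\in\partial O_{k-1}$, and hence $v(X_{T_{k-1}})\ge k-1$. By Doob's inequality the numbers $\beta_k=e^kP_k$ satisfy
\[
\sum_k\beta_k\le1+C\,\mathbb E\sup_{t\le T}\Pi(Z_t)^2\le C,
\]
uniformly in $r$. Next, $(\sum_{k\le j}Y_k)^p\le C\sum_{k\le j}e^{(j-k)/4}Y_k^p$. This is clear for $p\le1$ and follows from H\"older's inequality for $p>1$. By the Cauchy--Schwarz inequality and \eqref{moment},
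\begin{align*}
\mathbb E\,|F(X_T)-F(X_0)|^p&\le C\sum_{0\le k\le j}e^{(j-k)/4}\,\mathbb E\big(Y_k^p\mathbf 1_{\{\kappa=j\}}\big)\\
&\le C\sum_{0\le k\le j}e^{-(j-k)/4}\sqrt{\beta_k\beta_j}\le C\sum_k\beta_k .
\end{align*}
Since $Z_T$ is uniformly distributed on $\{|z|=r\}$, the proof is complete.
\end{proof}

\subsection{Subharmonic weights for symbols of zero step}
In this subsection $B=\C$.

\begin{definition}\label{defJ}
For $a\ge0$, let $\Q_a$ be the set of periodic subharmonic functions $q$ on $\C$ such that $\exp(q\circ h-a\Re h)$ has a harmonic majorant in $\D$. We put
\[
\J:=\{a\ge0:\ \Q_a\text{ contains a superlinear function}\}.
\]
\end{definition}

Neither set involves $p$. The set $\Q_a$ is closed under finite maxima. It contains $p\log|F|+ax$ whenever $0\not\equiv F\in\E_p(\lambda)$ and $|\lambda|=e^{-a/p}$.

If $G$ is entire and $G(w+1)=\lambda G(w)$ with $\lambda\ne1$, then
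\begin{equation}\label{primitive}
F(w)=\frac1{\lambda-1}\int_w^{w+1}G(\xi)\,d\xi
\end{equation}
satisfies $F'=G$ and $F(w+1)=\lambda F(w)$.

\begin{corollary}\label{equivariant}
Let $a>0$, $|\lambda|=e^{-a/p}$ and $q\in\Q_a$. If $G$ is as above and $\int_S|G|^2e^{-2q/p}\,dA<\infty$, then the function \eqref{primitive} belongs to $\E_p(\lambda)$.
\end{corollary}

\begin{proof}
Put $v=q-ax$. The function $|G|^2e^{-2v/p}$ is periodic and $v(w+n)=v(w)-an$. Summing a geometric series, we get
\[
\int_{\{v<k\}}|G|^2\,dA=\int_S|G|^2e^{-2v/p}\sum_{n:\,v(w+n)<k}e^{2v(w+n)/p}\,dA(w)\le Ce^{2k/p}.
\]
Now apply Proposition \ref{transfer} with $f=h$.
\end{proof}

\begin{lemma}\label{filling}
Let $q\in\Q_a$ and $v=q-ax$. Put $v^\sharp(w)=\inf_\gamma\max_\gamma v^+$, where $\gamma$ runs over the paths from $w_0$ to $w$.
\begin{enumerate}
\item[(a)] If $u$ is subharmonic in $\C$ and $u\le v^\sharp+C$, then $e^{u\circ h}$ has a harmonic majorant.
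\item[(b)] If $a>0$, there is a locally bounded $q^*\in\Q_a$ with $q^*\ge q$ such that the sets $\{q^*-ax<t\}$, $t\in\R$, are connected.
\item[(c)] On each horizontal strip of finite width, $-ax\le v^\sharp+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $e^{u(h(z))}\le C(1+\sup_{0\le\rho\le1}e^{v(h(\rho z))})$. As $e^{(v\circ h)/2}$ is at most the Poisson integral of an $L^2$ function, the radial maximal theorem shows that $e^{u\circ h}$ has bounded means.

(b) Since $v(x)\to-\infty$ as $x\to+\infty$, one component $D_t$ of $\{v<t\}$ contains all large real numbers. These domains increase to $\C$ and satisfy $D_t=\bigcup_{t'<t}D_{t'}$ and $D_t+1=D_{t-a}$. Define $v^*(w)=\inf\{t:w\in D_t\}$. Then
\[
\{v^*<t\}=D_t,\qquad v^*(w+1)=v^*(w)-a,\qquad v\le v^*\le\max(v^\sharp,v^*(w_0)).
\]
In particular $v^*$ is upper semicontinuous. At a point where $v^*=v$, it inherits the sub-mean value property from $v$. If $v(w)<t<v^*(w)$, a disc about $w$ lies in $\{v<t\}$. This disc misses $D_t$, and for $t'\ge t$ it either lies in $D_{t'}$ or misses it. So $v^*$ is constant on the disc. Hence $v^*$ is subharmonic, and $q^*=v^*+ax\in\Q_a$ by (a).

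To bound $v^*$ from below, fix $w_1$ with $v(w_1)>-\infty$, and $R>0$. If $t<0$ and $D_t$ meets $\{|w-w_1|\le R\}$, then $v<t$ on a path crossing $\{R\le|w-w_1|\le2R\}$. Beurling's projection theorem gives $v(w_1)\le ct+\max_{|w-w_1|\le2R}v^+$, with $c>0$ absolute. So $t$ is bounded below.

(c) This is trivial for $a=0$. For $a>0$ we have $-ax\le v^*+C\le v^\sharp+C$ on the strip.
\end{proof}

Lemma \ref{many} requires mass, and a superlinear function may have none. The next result overcomes this difficulty.

\begin{proposition}\label{mass}
If $a\in\J$ and $a>0$, then $\Q_a$ contains a locally bounded function of infinite mass.
\end{proposition}

\begin{proof}
If $q$ has infinite mass, so does $q^*\ge q$. We therefore assume that all $q\in\Q_a$ have finite mass, and show that none is superlinear.

\smallskip
\emph{Step I. The harmonic part.} Let $k(w)=\log|2\sin\pi w|-\pi|y|=\log|1-e^{2\pi ix-2\pi|y|}|$. Then $k\le\log2$, and $k$ has mean zero over each horizontal period. Given $q\in\Q_a$ with Riesz measure $\nu$, put $U(w)=\int_Sk(w-\xi)\,d\nu(\xi)$. The difference $q-L_q-U$ has zero Laplacian and zero horizontal means. Hence
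\[
q=\Re H+L_q+U,
\]
where $H$ is entire and periodic, with zero constant Fourier coefficient. Since $U\le C$ and $\int_0^1|U|\,dx\le C$, we obtain
\begin{equation}\label{riesz}
q\le\Re H+C(1+|y|),\qquad\int_0^1|q-\Re H|\,dx\le C(1+|y|).
\end{equation}
If $q_1\le q_2$, then \eqref{riesz} shows that $\int_0^1(\Re(H_1-H_2))^+dx=O(1+|y|)$. As the means are zero, the same bound holds for $|\Re(H_1-H_2)|$, and so all Fourier coefficients of $H_1-H_2$ vanish. Because $\Q_a$ is closed under maxima, $H$ is the same for all $q\in\Q_a$.

By \eqref{riesz} it suffices to prove that $H=0$. By Lemma \ref{filling}(b) we may fix a locally bounded $q\in\Q_a$ for which the sets $D_t=\{q-ax<t\}$ are connected.

\smallskip
\emph{Step II. Suppose that $q$ is harmonic.} (Related facts on direct singularities can be found in \cite{BE}.) Write $q-ax=\Re E$ with $E$ entire, and let $\psi$ map $\D$ conformally onto the simply connected domain $D_t$. The positive harmonic function $\Theta=t-\Re E\circ\psi$ has radial limit $0$ almost everywhere, so it is the Poisson integral of a singular measure.

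If this measure were not a point mass, we could cut $\T$ into two open arcs of positive mass at two points where $\Theta$ has radial limit $0$. Then $\Theta$ would be at most some $c$ on the two corresponding radii, and unbounded on either side of them. The set $\{\Theta>c\}=\psi^{-1}(D_{t-c})$ would be disconnected, which is false. So $E\circ\psi$ is a M\"obius map, and $E$ is injective on $D_t$. This holds for all $t$, so $E$ is affine and $H=0$.

\smallskip
\emph{Step III. Suppose that $q$ is not harmonic.} Then $L_q$ is not affine, so $L_q(y)+sy\ge\delta|y|-C$ for some $s\in\R$ and $\delta>0$. Put $\mu=-a+is$ and $G=e^{\mu w+H}$. On $S$ we have
\[
|G|^2e^{-2q}\le Ce^{-2\delta|y|}e^{-2U}.
\]
Split $\nu|_S$ into a compactly supported part and a part of mass at most $1/4$. The contribution of the first to $U$ is bounded for large $|y|$. For the second, use Jensen's inequality and the fact that $\int_0^1e^{-k(x+iy)/2}\,dx$ is bounded in $y$. We get $\int_0^1e^{-2U}dx\le C$ for large $|y|$. Since $q$ is locally bounded, $\int_S|G|^2e^{-2q}\,dA<\infty$.

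By Corollary \ref{equivariant}, $G=F'$ with $F\in\E_1(e^\mu)$. Then $\log|F|+ax\in\Q_a$, and this function satisfies \eqref{riesz} with the same $H$. Hence the periodic entire function $R=Fe^{-\mu w-H}$ has $\int_0^1\log^+|R|\,dx=O(1+|y|)$, and is a Laurent polynomial in $\zeta$. The identity $F'=G$ becomes
\begin{equation}\label{ode}
(\mu+H')R+R'=1,
\end{equation}
with derivatives taken in $w$. So $H'$ is rational in $\zeta$, and thus a Laurent polynomial without constant term.

Suppose that $H'\ne0$. The extreme exponents of $\mu+H'$ then satisfy $d_-\le0\le d_+$ and $d_-<d_+$. Let $j_-\le j_+$ be those of $R$. Since $\mu+2\pi ij\ne0$ for all integers $j$, the left side of \eqref{ode} has non-zero coefficients at the two distinct exponents $j_-+d_-$ and $j_++d_+$. This is impossible, so $H=0$.
\end{proof}

\section{Main results}\label{main}

We begin with the hyperbolic symbols and the parabolic symbols of positive step. Recall that $\A$ was defined in \eqref{defA}.

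\begin{theorem}\label{positive}
Let $\varphi$ have positive step, and let $0<p<\infty$. For $\lambda\ne0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda\in\eig$;
\item[(ii)] $\lambda=e^\mu$ for some $\mu$ with $e^{\mu h}\in H^p$;
\item[(iii)] $-p\log|\lambda|\in\A$.
\end{enumerate}
Every eigenvalue has infinite multiplicity.
\end{theorem}

\begin{proof}
Put $a=-p\log|\lambda|$, and recall that $y>0$ on $B$. If $\mu=\log|\lambda|+it$, then $|e^{\mu w}|^p=e^{-ax-pty}$. By \eqref{stanton}, condition (iii) implies that $\mu\in\Lambda_p$ for all large $t$. So $\Lambda_p$ contains infinitely many logarithms of $\lambda$, which gives (ii) and infinite multiplicity. Clearly (ii) implies (i).

Assume (i). If $a=0$, then (iii) follows from \eqref{stanton}, because $e^{ih}$ is bounded. If $a\ne0$, multiply a non-zero element of $\E_p(\lambda)$ by $e^{2\pi iw}-e^{2\pi iw_0}$, which is periodic and bounded on $B$. The product satisfies the hypotheses of Proposition \ref{necessary}, so $a\in\A$.
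\end{proof}

We turn to zero step. Here $\log(1-|\varphi_n(z)|)=o(n)$ for every $z$. Since $|f(z)|^p\le C/(1-|z|)$ for $f\in H^p$, all eigenvalues satisfy $0<|\lambda|\le1$. The set $\J$ of Definition \ref{defJ} decides what happens on each circle.

\begin{theorem}\label{zero}
Let $\varphi$ have zero step. Let $0<p<\infty$, $0<|\lambda|\le1$ and $a=-p\log|\lambda|$.
\begin{enumerate}
\item[(i)] If $a\notin\J$, then $\ker(C_\varphi-\lambda)$ has finite dimension, and the functions $e^{\mu h}$ with $\mu\in\Lambda_p$ and $e^\mu=\lambda$ form a basis of it.
\item[(ii)] If $a\in\J$, then $\ker(C_\varphi-\lambda)$ has infinite dimension.
\end{enumerate}
In particular,
\[
\eig=\{e^\mu:\mu\in\Lambda_p\}\cup\{\lambda:-p\log|\lambda|\in\J\}.
\]
\end{theorem}

\begin{proof}
(i) Let $F=e^{\mu w}g(\zeta)$ be a non-zero element of $\E_p(\lambda)$. The function $q=p\log|F|+ax$ lies in $\Q_a$, so it is not superlinear. Thus $g=\sum_{j=j_-}^{j_+}c_j\zeta^j$ with $c_{j_\pm}\ne0$. For $j_-\le j\le j_+$ we have $|e^{\mu w}\zeta^j|\le C|F(w)|$ when $|y|$ is large. Together with Lemma \ref{filling}(c), this gives $p\log|e^{\mu w}\zeta^j|\le v^\sharp+C$ on $\C$, where $v=p\log|F|$. By Lemma \ref{filling}(a), $\mu+2\pi ij\in\Lambda_p$.

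So the exponentials, which are linearly independent, span $\E_p(\lambda)$. If there were infinitely many, a series in them with non-zero, rapidly decreasing coefficients would give an element of $\E_p(\lambda)$ whose $g$ is not a Laurent polynomial. We have just excluded this.

(ii) Suppose first that $a>0$. By Proposition \ref{mass} there is a locally bounded $q\in\Q_a$ of infinite mass. Given $m$, apply \eqref{many2} to $q/p$, with $s=0$. The functions
\begin{equation}\label{Gt}
G_t(w)=e^{(-a/p+2\pi it)w}g(e^{2\pi iw})
\end{equation}
satisfy $\int_S|G_t|^2e^{-2q/p}\,dA<\infty$ for $1\le t\le m-2$. For at least $m-4$ of these $t$ we have $G_t(w+1)=\lambda G_t(w)$. By Corollary \ref{equivariant}, $\dim\E_p(\lambda)\ge m-4$, and $m$ is arbitrary.

Now let $a=0$, and let $q\in\Q_0$ be superlinear. By symmetry we may assume that $M_q(y)/|y|\to\infty$ as $y\to-\infty$, that is, as $\zeta\to\infty$. Define $u(\zeta)=(q(w)-M_q(0)-1)^+$ for $|\zeta|>1$, and $u=0$ elsewhere. Then $u$ is subharmonic in $\C$, and $\exp u(e^{2\pi ih})$ has a harmonic majorant. As $u\ge0$ and $u$ is not $O(\log|\zeta|)$, its Riesz mass is infinite.

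By \eqref{many1}, the entire functions $G$ with $\int_\C|G|^2e^{-2u/p}\,dA<\infty$ form a space of infinite dimension. By Proposition \ref{transfer}, their primitives $\Phi$ satisfy $\Phi(e^{2\pi ih})\in H^p$. Given $n$, choose such a $\Phi\not\equiv0$ that vanishes to order at least $n$ at $1$. For $0\le t\le n$, the function $e^{2\pi itw}\Phi(\zeta)/(\zeta-1)^n$ is bounded by $C(1+|\Phi(\zeta)|)$, so it lies in $\E_p(e^{2\pi it})$. Hence $\dim\E_p(\lambda)\ge n$.
\end{proof}

Once $\J$ contains one positive number, it is determined by the counting function, up to its endpoints.

\begin{theorem}\label{radius}
Let $\varphi$ have zero step. Then either $\J\subset\{0\}$, or $a_*>0$ and
\[
(0,a_*)\subset\J\subset[0,a_*].
\]
\end{theorem}

\begin{proof}
Let $a_0\in\J$ be positive. By Theorem \ref{zero}, $\E_2(e^{-a_0/2})$ has infinite dimension, so it contains non-zero functions vanishing at $w_0$ to arbitrarily high order. Proposition \ref{necessary} gives $a_0\in\A$. Thus $a_*>0$ and $\J\subset[0,a_*]$. Moreover $\theta\Q_{a_0}\subset\Q_{\theta a_0}$ for $0<\theta<1$, so $(0,a_0]\subset\J$.

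Let $a_0<a<a_*$, and write $a=\theta a_1+(1-\theta)a_0$ with $a_1\in\A$ and $0<\theta<1$. By the sub-mean value property, there is $s\ge0$ such that $W_{a_1}\le Ce^{a_1x+s|y|}$ for large $|y|$. Given $m$, take a non-zero $F\in\E_2(e^{-a_0/2})$ vanishing at $w_0$ to order greater than $m/(1-\theta)$. The periodic subharmonic function
\[
q=(1-\theta)\big(\log|F|+a_0x/2\big)
\]
has mass greater than $m$. By H\"older's inequality and \eqref{WF}, for large $|y|$,
\[
W_a\le W_{a_1}^{\theta}W_{a_0}^{1-\theta}\le Ce^{ax+s|y|-2q}.
\]
Also $W_a$ is locally integrable, because $a\in\A$. Take $g$ as in \eqref{many2}, and define $G_t$ by \eqref{Gt} with $p=2$. For every integer $t\in[1+s,m-2-s]$,
\[
\int_\C|G_t|^2N_h\,dA=\int_S|G_t|^2W_a\,dA<\infty .
\]
By \eqref{stanton}, the primitive \eqref{primitive} of $G_t$ lies in $\E_2(e^{-a/2})$. Since $s$ does not depend on $m$, this space has infinite dimension. Theorem \ref{zero}(i) now shows that $a\in\J$.
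\end{proof}

Under a weak condition on a single orbit, the frequencies alone determine all eigenvalues and multiplicities.

\begin{theorem}\label{steps}
Suppose that $\varepsilon_n=o(1/\log n)$, and let $0<p<\infty$. Then
\[
\dim\ker(C_\varphi-\lambda)=\#\{\mu\in\Lambda_p:e^\mu=\lambda\}\in\{0,1,\dots,\infty\}
\]
for every $\lambda\in\C$. In particular, \eqref{formula} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{zero} we may assume that $\E_p(\lambda)$ has infinite dimension. By Baire's theorem it is not a countable union of finite-dimensional subspaces, so it contains some $F=e^{\mu w}g(\zeta)$ for which $g$ is not a Laurent polynomial. Put $a=-p\log|\lambda|$, $v=p\log|F|$, $q=v+ax$ and $M=M_q$. By symmetry we may assume that $g$ has an essential singularity at $0$, so that $M(y)/y\to\infty$ as $y\to+\infty$.

\smallskip
\emph{Step I. We have $\log^+M(y)=o(|y|)$.} On the pseudo-hyperbolic disc with centre $\varphi_n(0)$ and radius $1/2$, we have $v\circ h<Cn$. So $h$ maps this disc into a component $O$ of $\{v<Cn\}$, which is simply connected. Let $\psi$ map $\D$ conformally onto $O$, with $\psi(0)=w_0+n$. By Schwarz's lemma, $|\psi^{-1}(w_0+n+1)|\le2\varepsilon_n$ for large $n$. Koebe's growth theorem then gives $|\psi'(0)|\ge1/(8\varepsilon_n)$, so $O$ contains the disc with centre $w_0+n$ and radius $1/(32\varepsilon_n)$. Hence $M(y)\le Cn$ for $|y|\le1/(64\varepsilon_n)$ and large $n$. For any $\delta>0$ and large $|y|$, the hypothesis allows us to take $n=\lceil e^{\delta|y|}\rceil$.

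\smallskip
\emph{Step II. Let $b>0$. If $y$ is large, every path $\gamma$ from $w$ to the circle $\{|\xi-w|=y/2\}$ contains a point where $q>by$.} Suppose not. We may assume that $\gamma$ stays in the closed disc. Let $[y_1,y_2]$ be the range of its heights, and put $T=M(y_1-1)$. Since $M$ is convex and $M(y)/y\to\infty$, we have $T\ge by$ and $M(y_1)\ge T+1$ for large $y$.

Start a Brownian motion at a point $w_1$ of height $y_1$ where $q(w_1)=M(y_1)$. Stop it when it meets $\gamma+\Z$ or leaves the strip $P=\{y_1-1<\Im\xi<y_2+1\}$. Let $\omega$ be the probability that it stops on the upper side of $P$. At all other stopping points $q\le T$, so
\[
1\le q(w_1)-T\le\omega\,M(2y).
\]
To reach the upper side, the motion must leave the disc $\{|\xi-w_1|<y/20\}$. Indeed, otherwise $y_2-y_1<y/20$, and $\gamma$ has horizontal extent greater than $y/4$. A translate of $\gamma$ then crosses the rectangle $\{|\Re(\xi-w_1)|\le y/20,\ y_1\le\Im\xi\le y_2\}$ from left to right, while the motion crosses it from bottom to top, and the two meet.

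Each point of $P$ is within distance $2$ of a translate of $\gamma$. By Beurling's projection theorem, a motion started anywhere in $P$ is stopped before moving a distance $4$ with probability at least an absolute $c>0$. By the strong Markov property, $\omega\le(1-c)^{\lfloor y/80\rfloor}$. This contradicts Step I.

\smallskip
\emph{Step III.} By Step II, for each $t$ we have $v^\sharp\ge-ax+ty$ when $y$ is large. For some $s\ge0$ we also have $v^\sharp\ge-ax-s|y|$ when $-y$ is large. This is clear if $g$ is meromorphic at $\infty$, and otherwise it follows from Step II in the lower half-plane. With Lemma \ref{filling}(c) we obtain, for each $t\ge s$,
\[
-ax+ty\le v^\sharp+C\quad\text{on }\C.
\]
By Lemma \ref{filling}(a), $-(a+it)/p\in\Lambda_p$ for all $t\ge s$. This half-line contains infinitely many logarithms of $\lambda$.
\end{proof}

\subsection{An illustrating example}
We now show that the rate in Theorem \ref{steps} is sharp, and that the second set in the formula of Theorem \ref{zero} cannot be omitted.

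\begin{theorem}\label{example}
There is a univalent symbol $\varphi$ with $\varepsilon_n=O(1/\log n)$ such that, for every $0<p<\infty$, the set $\Lambda_p$ is bounded, while every $\lambda$ with $0<|\lambda|<1$ is an eigenvalue of infinite multiplicity on $H^p$.
\end{theorem}

\begin{proof}
The function $e^{2\pi(y-x)}\sin2\pi(x+y)$ is positive and harmonic in the strip $\{0<x+y<1/2\}$, and vanishes on its boundary. Let $q_+$ be the periodic function that agrees with it there and is zero on $\{-1/2\le x+y\le0\}$. Then $q_+$ is subharmonic, has infinite mass, and satisfies $0\le q_+\le e^{4\pi y}$.

Put $q_0(w)=q_+(w)+q_+(\bar w)$. Choose a probability measure $\nu\le\frac1{2\pi}\Delta q_0$ carried by a bounded subset of $\{0\le x<1\}$, and define a periodic subharmonic function $q$ by
\[
q_0(w)=q(w)+\int\log|2\sin\pi(w-\xi)|\,d\nu(\xi).
\]
It is superlinear, and $q\le q_0-\pi|y|+C$.

Let $\Omega$ be the component of $\{q<x\}$ containing the large real numbers. It is simply connected, $\Omega+1\subset\Omega\ne\C$, and $\Omega\supset\{x>Ce^{4\pi|y|}\}$. Let $h$ map $\D$ conformally onto $\Omega$, and let $\varphi=h^{-1}\circ(h+1)$. Then $h$ is the Koenigs function of $\varphi$. Since $\Omega$ contains a disc about $w_0+n$ of radius $c\log n$, we have $\varepsilon_n=O(1/\log n)$. As $q\circ h<\Re h$, we have $aq\in\Q_a$ for every $a>0$. The assertion on eigenvalues follows from Theorem \ref{zero}(ii).

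On the set $\{n-1/2<x+|y|<n\}$, $n\in\Z$, we have $q_0\le1$, and so $q<x$ if $n$ is large. Hence $\Omega$ contains two half-strips, pointing in the directions $-1\pm i$. If $\mu\in\Lambda_p$, then $|e^{\mu w}|^p$ has a harmonic majorant in $\Omega$. Harnack's inequality along the axes of the half-strips gives $p\Re(\mu(-1\pm i))\le C$, with $C$ absolute. Since $\Re\mu\le0$, we conclude that $|\mu|\le C/p$.
\end{proof}

\section{Consequences for the shape of the point spectrum}\label{consequences}

In this section $0<p<\infty$ and $r_p:=e^{-a_*/p}$, with $r_p=0$ if $a_*=+\infty$. The first consequence is the part of Cowen's conjecture that concerns eigenvalues. We count the punctured disc as an annulus.

\begin{corollary}\label{cowen}
If $\varphi$ is parabolic of positive step, then $\eig$ is one of the sets
\[
\{\lambda:r_p<|\lambda|\le1\},\qquad\{\lambda:r_p\le|\lambda|\le1\}.
\]
The second occurs exactly when $a_*\in\A$. Thus the point spectrum is either $\T$ for every $p$, or an annulus for every $p$.
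\end{corollary}

\begin{proof}
The spectral radius of $C_\varphi$ on $H^2$ is $1$, by \cite[Theorem 2.1]{C2}, and $1$ is an eigenvalue. By Theorem \ref{positive} with $p=2$, the interval $\A$ has minimum $0$. Now apply the same theorem with the given $p$.
\end{proof}

For hyperbolic symbols we obtain a counterpart, without a flow, of Betsakos' description in \cite{Be}.

\begin{corollary}
If $\varphi$ is hyperbolic, then $\lambda\ne0$ is an eigenvalue on $H^p$ if and only if $e^{h\log|\lambda|}\in H^p$. The point spectrum is an annulus with radii $r_p$ and $\varphi'(\tau)^{-1/p}$, and $a_*=\sup\{a>0:e^{-h}\in H^a\}$.
\end{corollary}

\begin{proof}
Here $\Im h$ is bounded, so everything except the outer radius follows from Theorem \ref{positive} and \eqref{stanton}. On $H^2$ the outer radius is $\varphi'(\tau)^{-1/2}$, by \cite[Theorems 2.1 and 4.5]{C2}. Hence $\inf\A=\log\varphi'(\tau)$.
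\end{proof}

\begin{corollary}
If $\varphi$ has zero step, exactly one of the following holds, and it is the same one for all $p$.
\begin{enumerate}
\item[(i)] For $|\lambda|<1$, the space $\ker(C_\varphi-\lambda)$ is spanned by finitely many functions $e^{\mu h}$.
\item[(ii)] We have $r_p<1$, every $\lambda$ with $r_p<|\lambda|<1$ is an eigenvalue of infinite multiplicity, and $\eig\subset\{\lambda:r_p\le|\lambda|\le1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems \ref{zero} and \ref{radius}. For the last inclusion, note that $-p\Re\mu\in\A$ for every non-zero $\mu\in\Lambda_p$, by \eqref{stanton}.
\end{proof}

The point spectrum of the generator of a parabolic composition semigroup is convex \cite{GG}. Although \eqref{formula} may fail, this convexity persists for every symbol.

\begin{corollary}
For every analytic self-map $\varphi$ of $\D$ without fixed points, there is a convex set $K\subset\C$ containing $0$ such that, for all $0<p<\infty$ and $\lambda\in\C$,
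\[
\dim\ker\big((C_\varphi-\lambda)|_{H^p}\big)=\#\{\mu\in K:e^{\mu/p}=\lambda\}.
\]
In particular, $\eig=\exp(K/p)$ is path-connected.
\end{corollary}

\begin{proof}
We have $\Lambda_p=\Lambda_1/p$, and $\Lambda_1$ is convex by H\"older's inequality. For positive step take $K=\Lambda_1$. The formula then follows from Theorem \ref{positive} and its proof.

For zero step take $K=\Lambda_1\cup\{\mu:-\Re\mu\in\J\}$. The formula is Theorem \ref{zero}, and the second set is convex by Theorem \ref{radius}. Finally, let $\mu=-a_1+is\in\Lambda_1$, so that $-sy\in\Q_{a_1}$, and let $q\in\Q_{a_0}$ be superlinear. For $0<\theta<1$, the function $(1-\theta)q-\theta sy$ is superlinear, and it lies in $\Q_{(1-\theta)a_0+\theta a_1}$ by H\"older's inequality. So $(1-\theta)a_0+\theta a_1\in\J$, and $K$ is convex.
\end{proof}

\end{document}
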